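\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{iprop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{irem}{Remark}

\begin{document}
\title[Graded symmetry via orthogonal complements]
{Graded symmetry of missing spectral numbers\\via orthogonal complements}
\author{Claude}
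\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Kim, Saito, and Yoon showed that the spectral numbers of an isolated hypersurface singularity $f$ which are missing from the Tjurina spectrum have a graded symmetry. It comes from a perfect pairing, which they obtain from a spectral sequence. We define this pairing by an explicit formula, and prove that it is perfect by computing one orthogonal complement in the ideal generated by $f$ in the Jacobian ring. Both proofs start from the classical self-duality of the $V$-filtration. We include a proof of the latter as well, so that the whole argument is free of spectral sequences and Hodge theory.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent
Let $\OO:=\C\{x_1,\dots,x_n\}$, and let $f\in\OO$ have an isolated critical point at the origin, with $f(0)=0$. The Jacobian ring $A:=\OO/(\dd f)$ inherits a finite decreasing filtration $V$ from the Brieskorn lattice, see Section~\ref{S1}. The {\it Steenbrink spectrum} and the {\it Tjurina spectrum} are
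\begin{equation*}
\Sp_f(t)=\sum_{\al\in\Q}\dim\Gr_V^{\al}A\cdot t^{\al},\qquad
\Sp^{\rm Tj}_f(t)=\sum_{\al\in\Q}\dim\Gr_V^{\al}(A/fA)\cdot t^{\al},
\end{equation*}
see \cite{SS}, \cite{JKSY1} (and \cite{JKSY3}, \cite{ZZ} for recent work). The exponents of their difference are the {\it missing spectral numbers}. We assume $n\ges2$, as $fA=0$ for $n=1$.

Write $f_i:=\dd_{x_i}f$ and $\ddd x:=\ddd x_1\wedge\cdots\wedge\ddd x_n$. The {\it Grothendieck residue pairing} on $A$ is
\begin{equation*}
S(a,b):=\frac{1}{(2\pi\sqrt{-1})^n}\int_{|f_1|=\varepsilon_1,\dots,|f_n|=\varepsilon_n}\frac{ab\,\ddd x}{f_1\cdots f_n},
\end{equation*}
with the $\varepsilon_i>0$ small and general. It depends only on the product $ab$, and is non-degenerate by the local duality theorem \cite[p.~659]{GH}. The purpose of this note is to give a short proof of the following statement.

\begin{ithm}\label{T1}
Let $g\in A$, and put $I^{\al}:=gV^{\al}\!A$. Whenever $\al,\be,\ga\in\Q$ satisfy $\al+\be=\ga+n$, the formula $[ga]\otimes[gb]\mapsto S(ga,b)$ defines a perfect pairing
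\begin{equation*}
\Gr_I^{\al-\ga}\Gr_V^{\al}A\otimes_{\C}\Gr_I^{\be-\ga}\Gr_V^{\be}A\to\C.
\end{equation*}
\end{ithm}

For $g=[f]$ and $\ga\ges1$ this is the main theorem of Jung, Kim, Saito, and Yoon \cite[Theorem~1]{JKSY2}, with the same canonical pairing, see Remark~\ref{R3.1}. For $g=[f^e]$ it is the extension of that theorem given in \cite[Theorem~3]{JKSY2}. Taking dimensions, one recovers the graded symmetry of missing spectral numbers \cite[Corollary~1]{JKSY2} in the following form.

\begin{icor}\label{C1}
For $g=[f]$, put $P_{\ga}(t):=\sum_{\al}\dim\Gr_I^{\al-\ga}\Gr_V^{\al}A\cdot t^{\al}$. Then
\begin{equation*}
\Sp_f(t)-\Sp_f^{\rm Tj}(t)=\sum_{\ga\ges1}P_{\ga}(t),\qquad P_{\ga}(t)=t^{\ga+n}P_{\ga}(t^{-1}).
\end{equation*}
\end{icor}

As in \cite{JKSY2}, the starting point is a classical fact which goes back to Varchenko \cite{Va} and M.~Saito \cite[2.7]{SaM}. Here $\perp$ refers to $S$.

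\begin{iprop}\label{P1}
For every $\al\in\Q$, we have
\begin{equation*}
(V^{\al}\!A)^{\perp}=V^{>n-\al}\!A,\qquad(V^{>\al}\!A)^{\perp}=V^{n-\al}\!A.
\end{equation*}
\end{iprop}

In \cite{JKSY2} the orthogonal complement of $I^{\al}$ is taken in $A$. It is the colon ideal $(V^{>n-\al}\!A:[f])$, so a third filtration appears. Its bigraded pieces are then identified with those of $I$ by computing all the pages and differentials of the spectral sequence of the filtered mapping cone of $[f]$, see \cite[\S5]{JKSY2}.

We take the complement {\it in the ideal $gA$} instead, using the form $(ga,gb)\mapsto S(ga,b)$. The filtration orthogonal to $I$ is then $V$ itself, and no identification is left to be made. Theorem~\ref{T1} becomes an instance of the rule
\begin{equation}\label{1}
(X\cap Y)^{\perp}=X^{\perp}+Y^{\perp},
\end{equation}
valid for any non-degenerate bilinear form on a finite-dimensional vector space.

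This argument is given in Section~\ref{S3}. A reader who quotes Proposition~\ref{P1} from the literature, as is done in \cite{JKSY2}, needs only that section. In Section~\ref{S2} we show that Proposition~\ref{P1} also comes down to \eqref{1}. This removes the polarized mixed Hodge structure invoked for it in \cite[\S2]{JKSY2}. We therefore take for granted only the local duality theorem and the basic facts recalled in Section~\ref{S1}.

\begin{irem}[{\it Origin of the ingredients}\/]
The form $S(fa,b)$ on $A/{\rm Ann}(f)\cong fA$ is not new. Forms of this type were used by G\'omez-Mont and Marde\v{s}i\'c \cite{GM} to compute indices of vector fields, see also \cite{DG}. The form occurs in \cite[(4.1)]{JKSY2} as a pairing between the coimage and the image of $[f]$, where it serves to show that the maximal spectral number is missing. Our contribution is the observation that it yields all of Theorem~\ref{T1} directly. The description of bigraded pieces in \eqref{3.3} is the usual one from the Zassenhaus lemma. Section~\ref{S2} combines K.~Saito's higher residue pairing \cite{SaK} with a local version of the lattice duality argument of Sabbah \cite[\S3]{Sab}.
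\end{irem}

\tableofcontents
\numberwithin{equation}{section}

\section{Brieskorn lattices and residues}\label{S1}
We recall the definition of $V$. The facts listed here are standard, see \cite{Br}, \cite{SS}, \cite[\S\S1--2]{SaM}. The Brieskorn lattice
\begin{equation*}
H:=\Omega^n_{\C^n,0}/\ddd f\wedge\ddd\Omega^{n-2}_{\C^n,0}
\end{equation*}
carries operators $t$ and $z=\dd_t^{-1}$, where $t[\omega]=[f\omega]$ and $z[\ddd\eta]=[\ddd f\wedge\eta]$. They satisfy $tz-zt=z^2$. The module $H$ is free of rank $\mu:=\dim A$ over the discrete valuation ring $R:=\C\{\!\{z\}\!\}$ of microdifferential operators with constant coefficients and order $\les0$. The map $\pi:H\to A$, $[a\,\ddd x]\mapsto[a]$, is surjective with kernel $zH$.

Let $\G:=H[z^{-1}]$ be the Gauss--Manin system, and let $\G^{\al}$ be the generalized $\al$-eigenspace of $\theta:=z^{-1}t=\dd_tt$. By the regularity of the Gauss--Manin connection and the monodromy theorem, $\G$ has an exhaustive decreasing filtration by free $R$-submodules $V^{\al}\G$ of rank $\mu$ ($\al\in\Q$), called the $V$-filtration, such that
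\begin{equation}\label{1.1}
V^{\al}\G=\G^{\al}\oplus V^{>\al}\G,\qquad tV^{\al}\G\subset V^{\al+1}\G=zV^{\al}\G.
\end{equation}
It is discrete: for some integer $m>0$, the module $V^{\al}\G$ depends only on $\lceil m\al\rceil$. Since $H$ and $V^{\al}\G$ are both $R$-lattices, each $V^{\al}\G$ lies between two of the $z^kH$ ($k\in\Z$), and conversely. One sets
\begin{equation*}
V^{\al}\!A:=\pi(H\cap V^{\al}\G).
\end{equation*}

For $\phi\in\OO':=\OO[(f_1\cdots f_n)^{-1}]$, let $\Res\,\phi$ be $(2\pi\sqrt{-1})^{-n}$ times the integral of $\phi\,\ddd x$ over the cycle used to define $S$, see \cite[Ch.~5, \S1]{GH}. By Stokes' theorem,
\begin{equation}\label{1.2}
\Res\,\phi=0\quad\text{if}\quad\phi\in\dd_{x_i}\OO'\ \text{ or }\ \phi\in\OO\bigl[\textstyle\prod_{j\ne i}f_j^{-1}\bigr]\ \text{ for some }i.
\end{equation}

\section{Self-duality of the $V$-filtration}\label{S2}
The next lemma is part of K.~Saito's theory of higher residue pairings \cite{SaK}. We verify it directly from a closed formula, for which see also \cite[(2.45)]{MP}.

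\begin{lem}\label{L2.1}
There is a $\C$-bilinear form $Q$ on $\G$ such that
\begin{align}
Q(u,v)&=S(\pi u,\pi v)&&(u,v\in H),\label{2.1}\\
Q(zu,v)&=-Q(u,zv)&&(u,v\in\G),\label{2.2}\\
Q(\theta u,v)&=Q(u,(n-\theta)v)&&(u,v\in\G).\label{2.3}
\end{align}
\end{lem}

\begin{proof}
The operators $D_i:=f_i-z\dd_{x_i}$ on $\OO'[[z]]$ commute. Each is inverted by a geometric series whose denominators are powers of $f_i$. Put $D:=D_1\cdots D_n$ and
\begin{equation*}
K(a,b):=\Res\bigl(b(-z)\,D^{-1}a\bigr)\in\C[[z]]\qquad(a,b\in\OO[z]),
\end{equation*}
taking residues coefficientwise. The second case of \eqref{1.2} gives $K(D_ia,b)=0$, and integration by parts gives $K(a,D_ib)=K(D_ia,b)=0$. Now $\ddd f\wedge\ddd\Omega^{n-2}_{\C^n,0}$ is spanned by the forms
\begin{equation*}
(f_i\dd_{x_j}c-f_j\dd_{x_i}c)\,\ddd x=(D_i\dd_{x_j}c-D_j\dd_{x_i}c)\,\ddd x\qquad(c\in\OO),
\end{equation*}
so the restriction of $K$ to $\OO\times\OO$ descends to $H\times H$. The action of $z$ on $H$ is given by $z[\dd_{x_1}c\,\ddd x]=[f_1c\,\ddd x]$, and $f_1c-z\dd_{x_1}c=D_1c$. Hence
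\begin{equation*}
K(zu,v)=zK(u,v)=-K(u,zv),
\end{equation*}
and this rule extends $K$ to a pairing $\G\times\G\to\C(\!(z)\!)$.

The operator $T:=f+z^2\dd_z$ satisfies $TD_i=D_i(T+z)$. For $a\in\OO$ we get $D^{-1}(fa)=D^{-1}Ta=(T+nz)D^{-1}a$, and therefore
\begin{equation}\label{2.4}
K(tu,v)-K(u,tv)-(z^2\dd_z+nz)K(u,v)=0\qquad(u,v\in H).
\end{equation}
As $tz-zt=z^2$, replacing $u$ by $zu$, or $v$ by $-zv$, multiplies the left-hand side by $z$. So \eqref{2.4} holds on $\G$. Let $Q$ be the coefficient of $z^0$ in $K$. Then \eqref{2.1} and \eqref{2.2} are clear, and \eqref{2.3} is the coefficient of $z^1$ in \eqref{2.4}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
For $X\subset\G$, write $X^Q:=\{u\in\G\mid Q(u,X)=0\}$. We claim that
\begin{equation}\label{2.5}
(z^{-k}H)^Q=z^{k+1}H,\qquad(V^{\al}\G)^Q=V^{>n-\al}\G\qquad(k\in\Z,\ \al\in\Q).
\end{equation}

For the first equality we may assume $k=0$ by \eqref{2.2}. We have $zH\subset H^Q$ by \eqref{2.1}. If $u\notin zH$, then $z^ju\in H\setminus zH$ for some $j\ges0$, and $Q(u,z^jH)=Q(z^ju,H)\ne0$ because $S$ is non-degenerate. Thus $u\notin H^Q$.

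In particular, when one argument is fixed, $Q$ vanishes on $z^kH$ for $k\gg0$. By \eqref{1.1}, an element of $V^{\be}\G$ is congruent modulo any given $z^kH$ to a finite sum of elements of the $\G^{\be'}$ with $\be'\ges\be$. So in evaluating $Q$ we may replace its arguments, one after the other, by such sums. By \eqref{2.3} we have $Q(\G^{\be},\G^{\be'})=0$ unless $\be+\be'=n$. It follows that $Q(V^{>n-\al}\G,V^{\al}\G)=0$ for every $\al$. Conversely, let $u\notin V^{>n-\al}\G$. Then $u\in u_0+V^{>\be}\G$ with $0\ne u_0\in\G^{\be}$ and $\be\les n-\al$. Since $\bigcap_kz^kH=0$, the first equality of \eqref{2.5} provides $v$ with $Q(u_0,v)\ne0$. By the above we may take $v\in\G^{n-\be}\subset V^{\al}\G$, and then $Q(u,v)=Q(u_0,v)\ne0$. This proves \eqref{2.5}.

Choose $k\ges0$ so that $V^{\al}\G$ and $V^{>n-\al}\G$ lie between $z^{k+1}H$ and $z^{-k}H$. By \eqref{2.5}, the form $Q$ is well defined and non-degenerate on the finite-dimensional space $z^{-k}H/z^{k+1}H$. Applying \eqref{1} there, we obtain
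\begin{equation*}
H\cap(H\cap V^{\al}\G)^Q=H\cap(zH+V^{>n-\al}\G)=zH+(H\cap V^{>n-\al}\G).
\end{equation*}
By \eqref{2.1}, the image of this equality under $\pi$ is $(V^{\al}\!A)^{\perp}=V^{>n-\al}\!A$. The other equality of the proposition follows by replacing $\al$ with $n-\al$ and taking complements.
\end{proof}

\begin{rem}[{\it No polarization is needed}\/]
It is left open in \cite[\S2]{JKSY2} whether the non-degeneracy of the graded pairing \cite[(2.4)]{JKSY2} follows from the formal properties \cite[(2.1)--(2.2)]{JKSY2} of the pairing $\bf S$ used there. It does. These properties give \eqref{2.1}--\eqref{2.3} for the coefficient of $\dd_t^{-n}$ in $\bf S$, with $\Gr^F{\bf S}$ in place of $S$, so the above proof applies. This settles the case $p=q=1-n$ of \cite[(2.4)]{JKSY2}, and the other cases follow by multiplying by powers of $\dd_t$.
\end{rem}

\section{Proof of Theorem~\ref{T1}}\label{S3}
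Put $M:=gA$ and $V^{\al}M:=M\cap V^{\al}\!A$. Define a symmetric bilinear form on $M$ by
\begin{equation*}
\langle ga,gb\rangle:=S(ga,b)=S(a,gb).
\end{equation*}
The two expressions show that it depends only on $ga$ and $gb$. Since $\langle u,gb\rangle=S(u,b)$ for $u\in M$ and $b\in A$, the form is non-degenerate, and the orthogonal complement of $gX$ in $M$ is $M\cap X^{\perp}$ for any subspace $X\subset A$. Denoting complements in $M$ by ${}^{\circ}$, we get from Proposition~\ref{P1}
\begin{equation}\label{3.1}
(I^{\delta})^{\circ}=V^{>n-\delta}M,\qquad(I^{>\delta})^{\circ}=V^{n-\delta}M\qquad(\delta\in\Q).
\end{equation}

Let $Z_{\al}:=I^{\al-\ga}\cap V^{\al}M$ and $Z_{\be}:=I^{\be-\ga}\cap V^{\be}M$. As $\al+\be=\ga+n$, the equalities \eqref{3.1} give $(I^{\be-\ga})^{\circ}=V^{>\al}M$ and $(V^{\be}M)^{\circ}=I^{>\al-\ga}$. So by \eqref{1},
\begin{equation}\label{3.2}
Z_{\be}^{\circ}=I^{>\al-\ga}+V^{>\al}M.
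\end{equation}
By definition, $Z_{\al}$ maps onto $\Gr_I^{\al-\ga}\Gr_V^{\al}A$, and $u\in Z_{\al}$ maps to zero if and only if $u=u'+u''$ with $u'\in I^{>\al-\ga}$ and $u''\in V^{>\al}\!A$. (Such a decomposition automatically has $u'\in V^{\al}\!A$ and $u''\in M$.) By \eqref{3.2} this condition means $u\in Z_{\be}^{\circ}$. The same holds with $\al,\be$ exchanged, so
\begin{equation}\label{3.3}
\Gr_I^{\al-\ga}\Gr_V^{\al}A=\frac{Z_{\al}}{Z_{\al}\cap Z_{\be}^{\circ}},\qquad
\Gr_I^{\be-\ga}\Gr_V^{\be}A=\frac{Z_{\be}}{Z_{\be}\cap Z_{\al}^{\circ}}.
\end{equation}
The denominators are the left and right kernels of $\langle\,,\rangle:Z_{\al}\times Z_{\be}\to\C$. Hence the induced pairing of the quotients is well defined and perfect.\qed

\begin{rem}[{\it Comparison with the original pairing}\/]\label{R3.1}
The only choice made above is that of $\ddd x$, which identifies $A$ with $H/zH$, exactly as in \cite[(1.4)]{JKSY2}. The duality in \cite[(5.6)]{JKSY2} is obtained by inverting an isomorphism induced by $[f]$ (a differential of the spectral sequence) and then applying the residue pairing. It thus sends $[fa]\otimes[v]$ to $S(a,v)=\langle fa,v\rangle$. So it is our pairing, once the sign of the differential and the normalization of $S$ are matched.
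\end{rem}

\section{Proof of Corollary~\ref{C1}}\label{S4}
For $M=fA$, the exact sequences
\begin{equation*}
0\to\Gr_V^{\al}M\to\Gr_V^{\al}A\to\Gr_V^{\al}(A/M)\to0
\end{equation*}
show that the coefficient of $t^{\al}$ in $\Sp_f(t)-\Sp_f^{\rm Tj}(t)$ is $\dim\Gr_V^{\al}M$. This equals $\sum_{\ga}\dim\Gr_I^{\al-\ga}\Gr_V^{\al}A$, because $I$ is a finite filtration running from $M$ to $0$. For $\ga<1$ we have $I^{\al-\ga}\subset V^{\al-\ga+1}\!A\subset V^{>\al}\!A$ by \eqref{1.1}, so $P_{\ga}=0$. Finally, by Theorem~\ref{T1} the coefficients of $t^{\al}$ and $t^{\ga+n-\al}$ in $P_{\ga}(t)$ agree.\qed

\section{An explicit calculation}\label{S5}
We illustrate \eqref{3.1} with the family $f=x^6+y^5+c\,x^4y^2+x^3y^3$ ($c\in\C$) of \cite[Remark~1]{JKSY2}. Here $V$ is induced by giving $x^iy^j$ the order $\frac{i+1}{6}+\frac{j+1}{5}$, see \cite[(3.9)]{JKSY2}. The monomials with $i\les4$, $j\les3$ form a filtered basis of $A$. The first three are $1,x,y$, of orders $\frac{11}{30},\frac{16}{30},\frac{17}{30}$, and the last is $s:=x^4y^3$, of order $\frac{49}{30}$. Using the Euler vector field and $V^{>49/30}A=0$, one finds in $A$
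\begin{equation*}
f=-\tfrac{c}{15}\,x^4y^2-\tfrac{1}{10}\,x^3y^3,\qquad xf=-\tfrac{1}{10}\,s,\qquad yf=-\tfrac{c}{15}\,s,
\end{equation*}
and $f$ annihilates all the other monomials. So $M=fA$ has the basis $f,s$, and the line $\C s$ is its own orthogonal complement in $M$. The two filtrations of $M$ jump at the following indices.
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&I&V&\ga\\ \hline
c=0&\frac{11}{30},\ \frac{16}{30}&\frac{44}{30},\ \frac{49}{30}&\frac{33}{30}\\
c\ne0&\frac{11}{30},\ \frac{17}{30}&\frac{43}{30},\ \frac{49}{30}&\frac{32}{30}
\end{array}
\end{equation*}
In each row the jumps of $I$ and $V$ are exchanged by $\delta\mapsto2-\delta$, as \eqref{3.1} requires, and the two missing spectral numbers add up to $\ga+2$.

\end{document}
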